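\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof#1.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\begin{document}

\title{The minimal surfaces in spheres with a given metric\\
and an application to minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

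\begin{abstract}
Calabi characterized the metrics of Euclidean minimal surfaces and found all
minimal surfaces with a given metric. We prove the corresponding theorems for
spheres, with no restriction on the metric or the codimension. A simply
connected analytic surface admits a minimal isometric immersion into the unit
sphere of a Hilbert space if and only if the Riemann function of $\Delta+2$ is a
positive kernel. The immersions then correspond to the unit ball of an intrinsic
space of quadrics, and a rank formula singles out those in $\Sf^{n-1}$. We also
obtain a sharp intrinsic lower bound for $n$. As an application, we classify the
isometric minimal deformations of every minimal Euclidean submanifold of rank two.
\end{abstract}

\section{Introduction}

Two classical problems on minimal surfaces are to decide which metrics occur and
to find all the surfaces that carry a given one. Calabi \cite{Ca1,Ca3} solved
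both for Euclidean space. Every simply connected Euclidean minimal surface is
isometric to a unique holomorphic curve. The minimal surfaces with that metric
correspond to the complex symmetric matrices of norm at most one whose quadrics
contain the Gauss image of the curve.

For spheres the problems go back to Lawson \cite{La}. The metrics of constant
curvature were settled in \cite{Ca2}, \cite{Ke} and \cite{Br}. Other special
metrics, such as those of minimal surfaces in $\Sf^3$ and of pseudoholomorphic
curves in $\Sf^5$, were studied under additional hypotheses on the immersion; see
\cite{Jo}, \cite{Sa}, \cite{Vl} and \cite{TV}. For a general metric the known
deformations are the associated family and direct sums of its members. Dajczer
and Vlachos \cite{DV} extended this family to elliptic surfaces with a circular
ellipse of curvature and used it to describe the associated family of a minimal
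submanifold of rank two. This leaves the question of what other isometric minimal
deformations there are.

In this paper we give the spherical form of Calabi's theory. The holomorphic
curve is replaced by the direct integral of the whole associated family. This is
a surface in the sphere of a Hilbert space whose ellipses of curvature are all
circles, and it depends only on the metric. Its existence is equivalent to an
explicit sequence of curvature inequalities. The minimal surfaces with the given
metric correspond to the symmetric contractions whose quadrics contain certain
osculating spaces of that surface, and the associated family is multiplication by
unit complex numbers.

Unlike Calabi's matrices, these operators have nonzero products, and composing
them gives new deformations. For the metric of a superconformal surface in an
odd-dimensional sphere they commute, and the classification reduces to proper
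holomorphic maps from a bordered Riemann surface to the disc. In general they do
not commute: we exhibit two isometric minimal surfaces in $\Sf^5$ that generate a
free semigroup. The last section extends the classification to minimal
submanifolds of rank two. In that form it contains Calabi's classification and,
through cones, the spherical one.

Our existence criterion concerns unbounded codimension. For a fixed sphere
$\Sf^{n-1}$ we obtain an exact condition on the operator and a sharp necessary
condition on the curvature, but not a criterion by differential equations.

Several ingredients are borrowed. The space of loops comes from the work of
Uhlenbeck \cite{Uh} and Segal \cite{Se}; see also \cite{APW}. Describing minimal
immersions by positive forms goes back to do Carmo and Wallach \cite{DW}. The
continuation argument is Calabi's \cite{Ca1}, and compressions of unitary
operators are handled as in \cite{SF}. Minimal surfaces in Hilbert spheres also
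appear in \cite{So}.

\section{Preliminaries}

Until the last section, $M$ is a connected and simply connected real analytic
surface with metric $2u|dz|^2$ and curvature $K$. We write $\p=\p_z$ and
$\pb=\p_{\bar z}$. The metric of a minimal surface in $\Sf^{n-1}$ is always analytic.

Let $E$ be a real Hilbert space of finite or infinite dimension. On its
complexification, $\<\,,\>$ is the bilinear product and $(v,w)=\<v,\bar w\>$ the
Hermitian one. An operator $B$ is \emph{symmetric} if $\<Bv,w\>=\<v,Bw\>$, that
is, if $B^*=\bar B$. We set $\re B=(B+B^*)/2$.

A \emph{realization} of $M$ is a minimal isometric immersion $f$ into the unit
sphere of some $E$. Equivalently, $f$ is a smooth map with
\begin{equation}\label{min}
\<f,f\>=1,\qquad \p\pb f=-uf,\qquad \<\p f,\p f\>=0.
\end{equation}
We always take $f(M)$ to span $E$ and write $\dim f=\dim E$. The functions
$\<f,v\>$ are analytic by ellipticity. Hence the vectors $\p^kf$ and $\pb^kf$,
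$k\geq0$, at any one point span a dense subspace of $E\otimes\C$. Up to
congruence, $f$ is determined by its \emph{kernel} $k_f(x,y)=\<f(x),f(y)\>$.
Conversely, every smooth real positive semidefinite kernel comes from a smooth map
into a Hilbert space.

A realization is \emph{isotropic} if $\<\p^kf,f\>=0$ for all $k\geq1$. By
differentiation, this is equivalent to $\<\p^jf,\p^kf\>=0$ for $j+k\geq1$. It
means that all ellipses of curvature are circles. A realization in $\Sf^{n-1}$,
$n$ even, is \emph{superconformal} if $\<\p^kf,f\>$ vanishes for $0<k<n$ but not
identically for $k=n$.
\medskip

We use two intrinsic objects. The first is the sequence of functions
\begin{equation}\label{ck}
c_{-1}=c_0=1,\qquad c_{k+1}=2c_k-c_{k-1}-K+\tfrac12\Delta\log|c_k|,
\end{equation}
which stops at $N$ if $c_N\equiv0$. Each $c_k$ is locally a quotient of analytic
functions. A point is \emph{regular} if all the $c_k\not\equiv0$ are defined and
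nonzero there. Regular points are dense by Baire's theorem.

The second is the \emph{Riemann function} $\mathsf R(x,y)$ of $\Delta+2$. For
fixed $y$, it is the unique analytic solution $\psi$ of $\p\pb\psi=-u\psi$ near
$y$ with $\psi(y)=1$ and $\p^k\psi(y)=\pb^k\psi(y)=0$ for $k\geq1$. It is real,
symmetric and analytic near the diagonal of $M\times M$; see \cite[Ch.~I]{Ve}.
The kernel of an isotropic realization has the defining properties of
$\mathsf R$. Thus there is at most one isotropic realization up to congruence.
\medskip

Let $F$ be isotropic. Let $F_k$ be the component of $\p^kF$ orthogonal to
$F,\dots,\p^{k-1}F$ and set $u_k=|F_{k+1}|^2/|F_k|^2$. By (\ref{min}), $\pb F_k$
is a combination of $F_0,\dots,F_{k-1}$ for $k\geq1$. Differentiating the
orthogonality relations gives the usual equations of the harmonic sequence
(cf.\ \cite{BPW}),
\begin{equation}\label{seq}
\p F_k=F_{k+1}+(\p\log|F_k|^2)F_k,\qquad \pb F_k=-u_{k-1}F_{k-1}.
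\end{equation}
They extend to negative indices if we put $F_{-k}=(-1)^k\bar F_k/|F_k|^2$ and
$u_{-1-k}=u_k$. Then $\<F_k,F_l\>=(-1)^k\delta_{k+l,0}$. The compatibility
condition for (\ref{seq}) is $\p\pb\log|F_k|^2=u_k-u_{k-1}$, whence
\begin{equation}\label{toda}
\p\pb\log u_k=u_{k+1}-2u_k+u_{k-1},\qquad u_{-1}=u_0=u.
\end{equation}
Since $\p\pb\log u=-Ku$, this shows that $u_k=uc_k$. If $c_N\equiv0$, then
$F_k$ is taken to be zero for $|k|>N$.
\medskip

Finally we recall the associated family of a realization $f$. Let $T=\R f$ and
split the trivial connection of $M\times E$ as $d=D+\omega$, where $D$ preserves
$T$ and $T^\perp$ and $\omega$ interchanges them. Thus
$\omega=df\otimes f-f\otimes df$. Let $\omega'$ and $\omega''$ be its $(1,0)$ and
$(0,1)$ parts. By (\ref{min}), the connection
$D+\lambda^{-1}\omega'+\lambda\omega''$ is flat for $|\lambda|=1$. Fix $x_0\in M$.
There are maps $\Phi_\lambda\colon M\to O(E)$ with $\Phi_\lambda(x_0)=1$ and
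\begin{equation}\label{phi}
d(\Phi_\lambda s)=\Phi_\lambda(D+\lambda^{-1}\omega'+\lambda\omega'')s
\end{equation}
for every section $s$. The \emph{associated family} consists of the realizations
$f_\lambda=\Phi_\lambda f$. We have $f_1=f$, and $(f_\lambda)_\mu$ is congruent to
$f_{\lambda\mu}$. If $\sigma$ equals $1$ on $T$ and $-1$ on $T^\perp$, then
\begin{equation}\label{tw}
\Phi_{-\lambda}=\sigma(x_0)\Phi_\lambda\sigma .
\end{equation}
In particular $f_{-\lambda}$ is congruent to $f_\lambda$. Integrals in $\lambda$
are taken for the normalized measure on the unit circle.

\section{The results for surfaces}

The first result describes the metrics that occur.

\begin{theorem}\label{exist}
The following are equivalent:
\begin{itemize}
\item[(i)] Some open subset of $M$ has a realization.
\item[(ii)] $M$ has an isotropic realization $F$.
\item[(iii)] The Riemann function is a positive semidefinite kernel on some open subset.
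\item[(iv)] At regular points $c_k\geq0$ for all $k$.
\end{itemize}
In this case $F$ is unique. It lies in $\Sf^{2N}$ if $c_N\equiv0$ and has infinite
dimension if the sequence does not stop. Every realization $f$ of $M$ satisfies
$k_F=\int k_{f_\lambda}$.
\end{theorem}

The first two inequalities are $K\leq1$ and $\Delta\log(1-K)\geq6K-2$. The list in
(iv) is also complete for finite-dimensional spheres, in the following sense.

\begin{corollary}\label{jets}
If $c_1,\dots,c_{N-1}$ are positive at $x$, then the metric agrees at $x$ up to
order $2N-1$ with the metric of a minimal surface in $\Sf^{2N}$.
\end{corollary}

From now on we assume the conditions of Theorem \ref{exist}. Let $\cH$ be the
complexified ambient space of $F$. At a regular point it is the orthogonal sum of
the spaces $L_k=\C F_k$, and we set $W_k=\bigoplus_{j\leq k}L_j$. The subspace
$W_1$ is spanned by $\p F$ and the $\pb^kF$, $k\geq0$, so it is defined at every
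point. The \emph{space of quadrics} of $M$ is
$$
\cQ=\{B\colon\cH\to\cH\ \text{bounded and symmetric}:\ 
\<BW_1(x),W_1(x)\>=0\ \text{for all}\ x\}.
$$
It depends only on the metric. Fix a regular point. For a finite interval $I$ of
integers, let $B_I$ be the compression of $B$ to $\cH_I=\bigoplus_{k\in I}L_k$ at
that point. Our main result is the following.

\begin{theorem}\label{main}
For every $B\in\cQ$ with $\|B\|\leq1$ there is a realization $f^B$ of $M$ with kernel
\begin{equation}\label{ker}
\<f^B(x),f^B(y)\>=\lim_{t\uparrow1}\,\re\,\<(1+tB)(1-tB)^{-1}F(x),F(y)\>.
\end{equation}
The map $B\mapsto f^B$ is a bijection from the closed unit ball of $\cQ$ onto the
set of congruence classes of realizations of $M$. The member $f_\lambda$ of the
associated family of $f=f^B$ corresponds to $\lambda^{-2}B$, and
\begin{equation}\label{dim}
\dim f^B=\sup_I\,\rank\,(1-B_I^*B_I).
\end{equation}
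\end{theorem}

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] An isotropic surface in a finite-dimensional sphere is the only
realization of its metric.
\item[(ii)] Any realization of a connected and simply connected open subset of $M$
extends to $M$ in the same sphere.
\item[(iii)] If $B$ and $C$ are in the unit ball of $\cQ$, then so is $BCB$, and
$\dim f^{BCB}\leq2\dim f^B+\dim f^C$.
\item[(iv)] The direct sums $a_1f_{\lambda_1}\oplus\cdots\oplus a_df_{\lambda_d}$,
$\sum a_j^2=1$, for $f=f^B$ correspond to the operators $b(B)$, where $b$ is a
finite Blaschke product with $b(0)=0$.
\end{itemize}
\end{corollary}

Finite codimension restricts the growth of the invariants (\ref{ck}).

\begin{theorem}\label{growth}
Suppose that $M$ has a realization in $\Sf^{n-1}$ and that the sequence
{\rm(\ref{ck})} does not stop. Then at every regular point
\begin{equation}\label{gr}
\limsup_{k\to\infty}\frac1{k^2\log k}\sum_{j=0}^k(k-j)\log c_j\leq1-\frac4n.
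\end{equation}
\end{theorem}

If $K$ is constant, then $c_k=1-k(k+1)K/2$. For $K<0$ the left side of (\ref{gr})
equals one, so Theorem \ref{growth} contains Bryant's nonexistence theorem \cite{Br}.

The next result makes Theorem \ref{main} explicit for a large class of metrics. It
includes those of the non-totally geodesic minimal surfaces in $\Sf^3$ and of the
substantial pseudoholomorphic curves in $\Sf^5$.

\begin{theorem}\label{curve}
Suppose that $M$ has a superconformal realization in $\Sf^{n-1}$, $n$ even. Then
there are a compact Riemann surface $Y$, which is the double of a bordered surface
$\bar\Sigma$, a divisor $r$ of $n$, and a subalgebra $\mathcal I$ of finite
codimension in the algebra of meromorphic functions on $Y$ without poles in
$\bar\Sigma$, with the following property. The finite-dimensional realizations of
$M$ correspond bijectively to the functions $b\in\mathcal I$ with $|b|=1$ on
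$\p\Sigma$. If $b$ has degree $d$ as a map from $\Sigma$ to the disc, then the
realization is substantial in $\Sf^{rd-1}$.
\end{theorem}

Finally, Theorem \ref{growth} is sharp, and the operators need not commute.

\begin{proposition}\label{ex}
For each $n\geq4$ there is a metric on $\C$ that has a realization in $\Sf^{n-1}$
and gives equality in {\rm(\ref{gr})} at the origin. For $n=6$ it can be chosen to
have two realizations in $\Sf^5$ whose operators generate a free semigroup. It
then has at least $2^{l/2}$ distinct associated families substantial in
$\Sf^{6l-1}$, for every $l\geq1$.
\end{proposition}

\subsection{The operator of a realization}

Given a realization $f$, consider the Hilbert space
$$
\hat\cH=\{h\in L^2(\Sf^1,E\otimes\C):h(-\lambda)=\sigma(x_0)h(\lambda)\}
$$
with the bilinear product $\int\<h,h'\>$. By (\ref{tw}), for each $x$ it is the
orthogonal sum of the spaces
$$
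\hat L_j(x)=\lambda^{-j}\Phi_\lambda(x)\,T_\C\quad(j\ \text{even}),\qquad
\hat L_j(x)=\lambda^{-j}\Phi_\lambda(x)\,T^\perp_\C\quad(j\ \text{odd}).
$$
Conjugation interchanges $\hat L_j$ and $\hat L_{-j}$. By (\ref{phi}), sections satisfy
\begin{equation}\label{tri}
\p\hat L_j\subset\hat L_j\oplus\hat L_{j+1},\qquad
\pb\hat L_j\subset\hat L_j\oplus\hat L_{j-1}.
\end{equation}
Multiplication by $\lambda^2$ is a symmetric unitary operator $U$ with
$U\hat L_j=\hat L_{j-2}$. Let $F(x)\in\hat\cH$ be the function
$\lambda\mapsto f_\lambda(x)$, and let $\cH$ be the closed complex span of $F(M)$.

\begin{lemma}\label{dil}
The map $F$ is an isotropic realization. The compression $B$ of $U$ to $\cH$ is a
contraction in $\cQ$, and for all $k\geq0$
\begin{equation}\label{mom}
\<B^kF(x),F(y)\>=\int\lambda^{2k}\<f_\lambda(x),f_\lambda(y)\>.
\end{equation}
\end{lemma}

\pf{} Since each $f_\lambda$ satisfies (\ref{min}), so does $F$. We have
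$\hat L_0=\C F$ and $\p F=\lambda^{-1}\Phi_\lambda\p f\in\hat L_1$. Put
$\hat N=\bigoplus_{j<0}\hat L_j$. By (\ref{tri}), the vectors $\pb^kF$, $k\geq1$,
lie in $\hat N$. Hence $F$ is isotropic, and
\begin{equation}\label{split}
\cH=W_{-1}\oplus\hat L_0\oplus\overline{W_{-1}},\qquad W_{-1}\subset\hat N,
\end{equation}
where $W_{-1}$ is the closed span of these vectors.

The operator $B$ is symmetric because $\cH$ is closed under conjugation. We have
$\<U\p F,\p F\>=\<\p f,\p f\>=0$. Every other product $\<Uv,w\>$ with $v,w$ among
$\p F,F,\pb F,\dots$ is the integral of a polynomial in $\lambda$ without constant
term. Thus $B\in\cQ$.

It remains to show that $B^k$ is the compression of $U^k$. Let $P(x)$ be the
orthogonal projection onto $\hat N(x)$. By (\ref{split}) it preserves $\cH$, hence
also $\cH^\perp$. Take $h\in\cH^\perp$. It has no component in $\hat L_0$, so $Ph$
and $h-Ph$ have only components of negative and of positive index, respectively.
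Since $d(Ph)=-d(h-Ph)$, it follows from (\ref{tri}) that $d(Ph)$ takes values in
$\hat L_0\subset\cH$. It also takes values in $\cH^\perp$, so it vanishes.

Therefore $\cK=\hat N(x)\cap\cH^\perp$ does not depend on $x$, and
$\cH^\perp=\cK\oplus\bar\cK$. A vector that lies in every $\hat N(x)$ is
orthogonal to every $\hat L_0(x)$, hence to $\cH$. So $\cK=\bigcap_x\hat N(x)$,
which is invariant under $U$. Then $\bar\cK$ is invariant under $\bar U=U^*$, and
its orthogonal complement $\cH\oplus\cK$ is invariant under $U$. Thus $B$ is the
operator induced by $U$ on $(\cH\oplus\cK)/\cK$, and (\ref{mom}) follows.\qed

For $m\geq0$, let $\cA_m$ be the space of bounded operators $C$ on $\cH$ such that
$CW_k\subset W_{k-m}$ for all $k$ at all regular points. Then
$\cA_m\cA_l\subset\cA_{m+l}$ and $\bigcap_m\cA_m=0$. For $C\in\cA_m$ we call the
analytic function $q=\<C\p^mF,F\>$ its \emph{symbol}.

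\begin{lemma}\label{symb}
\begin{itemize}
\item[(a)] $\cQ$ is the set of symmetric elements of $\cA_3$.
\item[(b)] If $\dim\cH<\infty$, then $\cA_1=0$.
\item[(c)] If $\dim\cH=\infty$ and $C\in\cA_m$, then $CF_k\equiv qF_{k-m}$ modulo
$W_{k-m-1}$ for all $k$. Consequently, $\cA_0$ has no zero divisors and
$[\cA_m,\cA_l]\subset\cA_{m+l+1}$.
\end{itemize}
\end{lemma}

\pf{} For a bounded operator $C$ set $\beta_{k,l}=\<CF_k,F_l\>$. Then $C\in\cA_m$
if and only if $\beta_{k,l}\equiv0$ for $k+l<m$. By (\ref{seq}),
\begin{align}
\p\beta_{k,l}&=\beta_{k+1,l}+\beta_{k,l+1}
+\beta_{k,l}\,\p\log(|F_k|^2|F_l|^2),\label{b1}\\
\pb\beta_{k,l}&=-u_{k-1}\beta_{k-1,l}-u_{l-1}\beta_{k,l-1}.\label{b2}
\end{align}
A symmetric $C$ lies in $\cQ$ if and only if $\beta_{k,l}\equiv0$ for $k,l\leq1$.
In that case, induction on $k$ in (\ref{b1}) gives $\beta_{k,l}\equiv0$ for
$k\geq1$ and $k+l\leq2$. By symmetry, the same holds for $l\geq1$ and $k+l\leq2$.
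This proves (a).

If $C\in\cA_m$, then (\ref{b1}) gives $\beta_{k+1,l}=-\beta_{k,l+1}$ for
$k+l=m-1$. This is the first assertion of (c). The others follow because symbols
multiply and $q\equiv0$ implies $C\in\cA_{m+1}$. If $F_{N+1}=0$ and $m\geq1$, the
same relation, starting from $k=N$, shows that all $\beta_{k,l}$ with $k+l=m$
vanish. So $\cA_m=\cA_{m+1}$, and (b) follows.\qed

\begin{lemma}\label{cay}
Let $\cH=\bigoplus L_k$ be an orthogonal sum of finite-dimensional spaces and let
$B$ be a contraction with $BW_k\subset W_{k-1}$ for all $k$. For $0<t<1$ put
$S_t=\re\,(1+tB)(1-tB)^{-1}$. Then $S_t\geq0$, and as $t\to1$ the compressions
$(S_t)_I$ converge to
$$
S_I=(1-B_I^*)^{-1}(1-B_I^*B_I)(1-B_I)^{-1}.
$$
Moreover, $S_I$ determines $B_I$.
\end{lemma}

\pf{} For any operator $X$ with $1-X$ invertible,
$$
\re\,(1+X)(1-X)^{-1}=(1-X^*)^{-1}(1-X^*X)(1-X)^{-1}.
$$
This gives $S_t\geq0$. Since $B$ is strictly triangular, $(B^k)_I=(B_I)^k$ and
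$B_I$ is nilpotent, which gives the limit. Finally $S_I=1+X+X^*$, where
$X=B_I(1-B_I)^{-1}$ is the strictly triangular part of $S_I$.\qed

\subsection{The proofs}

\pf{ of Theorem \ref{exist}} Clearly (ii) implies (i), and it implies (iv) because
$u_k=uc_k$. By Lemma \ref{dil}, applied on a disc, (i) implies (iii).

Assume (iv). Consider the differential operators modulo left multiples of
$\p\pb+u$, and write $F$ for the class of the identity. On these classes define
the Hermitian form
$$
(PF,QF)=P_x\bar Q_y\mathsf R(x,y)|_{x=y}.
$$
It is well defined and obeys the Leibniz rule. By the definition of $\mathsf R$,
the spans of $\{\p^kF\}_{k\geq1}$, of $F$ and of $\{\pb^kF\}_{k\geq1}$ are
mutually orthogonal. The derivation of (\ref{seq}) and (\ref{toda}) used only
these facts and the nonvanishing of the $(F_k,F_k)$. It therefore applies here and
gives $(F_k,F_k)=u^kc_0\cdots c_{k-1}$. If $c_N\equiv0$, then $\pb F_{N+1}=0$.
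Repeated differentiation of $(F_{N+1},F)=0$ then shows that $F_{N+1}$, and hence
all its derivatives, lie in the radical of the form. In either case the form is
positive semidefinite at a regular point. So is the matrix of Taylor coefficients
of $\mathsf R$ there, and (iii) follows.

Assume (iii). Then $\mathsf R$ is the kernel of an analytic map $F$ on an open
set. The properties of $\mathsf R$ say that $F$ is an isotropic realization. For
any germ of isotropic realization at a point $x$, the norms of the derivatives at
$x$ are given by the Taylor coefficients of $\mathsf R$ at $(x,x)$. Hence its
radius of convergence has a lower bound that is locally uniform in $x$. So $F$
continues analytically along every path, and (ii) follows from the monodromy
theorem. The remaining assertions follow from (\ref{seq}), uniqueness and Lemma
\ref{dil}.\qed

\pf{ of Corollary \ref{jets}} Center $z$ at $x$ and regard $z$ and $\bar z$ as
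independent variables. Solve (\ref{toda}) for
$\log\tilde u_0,\dots,\log\tilde u_{N-1}$, with $\tilde u_{-1}=\tilde u_0$ and
$\tilde u_N=0$, prescribing $\tilde u_k=uc_k$ on $z\bar z=0$. This Goursat problem
has a unique analytic solution near $0$, which is real by uniqueness. By induction
on $j$, the difference $\log\tilde u_k-\log(uc_k)$ is divisible by $(z\bar z)^j$
for $k\leq N-j$. Thus $\tilde u_0-u=O(|z|^{2N})$. By Theorem \ref{exist}, the
metric $2\tilde u_0|dz|^2$ has a realization in $\Sf^{2N}$.\qed

\pf{ of Theorem \ref{main}} Let $B\in\cQ$ be a contraction. By Lemmas \ref{symb}
and \ref{cay}, $S_t$ is a real positive operator. The powers $B^k$, $k\geq1$, lie
in $\cQ$. Hence $\<B^kv,w\>=0$ for $v,w\in\{F,\p F,\pb F\}$, and the same holds
for $\bar B^k$. Therefore $S_t^{1/2}F$ satisfies (\ref{min}). Its kernel $k_t$ is
the expression under the limit in (\ref{ker}).

The kernels $k_t$ are bounded by one and solve the elliptic equation
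$(\Delta_x+\Delta_y+4)k_t=0$ on $M\times M$. So they are precompact in $C^\infty$
and every limit is analytic. At the fixed regular point $x$, each derivative of
$F$ lies in some $\cH_I$. By Lemma \ref{cay}, the Taylor coefficients of $k_t$ at
$(x,x)$ converge. Thus the limit (\ref{ker}) exists. It is a positive semidefinite
kernel that inherits the equations expressing (\ref{min}), so it is the kernel of
a realization $f^B$.

The Gram matrices of the derivatives of $f^B$ at $x$ are given by the forms $S_I$.
Since these derivatives span the ambient space, (\ref{dim}) follows. Since the
$S_I$ determine the $B_I$, the map $B\mapsto f^B$ is injective.

Now let $f$ be any realization. By uniqueness, we may identify $F$ with the map in
Lemma \ref{dil}. Let $B$ be the operator given there. By (\ref{mom}),
$$
k_t(x,y)=\int\re\frac{1+t\lambda^2}{1-t\lambda^2}\;\<f_\lambda(x),f_\lambda(y)\>.
$$
As $t\to1$ the Poisson kernel concentrates at $\lambda=\pm1$, where $f_\lambda$ is
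congruent to $f$. So $f$ is congruent to $f^B$. Finally, (\ref{mom}) with $k=1$
determines $B$. Replacing $f$ by $f_\mu$ multiplies the integral by $\mu^{-2}$,
which proves the assertion on the associated family.\qed

\pf{ of Corollary \ref{cor}} Part (i) follows from Lemma \ref{symb}(b). By
analyticity, $\cH$ and $\cQ$ do not change on restriction to an open subset, which
gives (ii). Part (iii) follows from Lemma \ref{symb}(a), (\ref{dim}) and the
identity $1-(XY)^*XY=(1-Y^*Y)+Y^*(1-X^*X)Y$. The Blaschke products in (iv) are the
functions given by
$$
\frac{1+b(\zeta)}{1-b(\zeta)}
=\sum a_j^2\,\frac{1+\lambda_j^{-2}\zeta}{1-\lambda_j^{-2}\zeta}.
$$
Substituting $B_I$ for $\zeta$ shows that $b(B)$ is a contraction and that its
forms $S_I$ are those of the direct sum.\qed

\pf{ of Theorem \ref{growth}} Let $f$ be a realization in $\Sf^{n-1}$ and let
$x_0$ be the regular point. Center $z$ at $x_0$, complexify, and restrict to
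$\bar z=0$, $|z|\leq\epsilon$. There
$\Phi_\lambda'=(\lambda^{-1}-1)\Phi_\lambda\,\omega(\p)$. Let $\Phi_\infty$ be the
solution for $\lambda^{-1}=0$. Then $\Phi_\infty f$ is the constant $e=f(x_0)$,
and $\nu=\Phi_\infty\p f$ satisfies $\<\nu,\nu\>=\<\nu,e\>=0$. The matrix
$\Psi=\Phi_\lambda\Phi_\infty^{-1}$ satisfies
$$
\Psi'=\lambda^{-1}\Psi\,(\nu\otimes e-e\otimes\nu),\qquad \Psi(0)=1,\qquad F=\Psi e.
$$
(This is the normalized potential of \cite{DPW}.) By Picard iteration, the
coefficient of $\lambda^{-2l}$ in $F$ is
$$
(-1)^l\int_{0<s_1<\dots<s_{2l}<z}
\<\nu(s_1),\nu(s_2)\>\cdots\<\nu(s_{2l-1}),\nu(s_{2l})\>\,ds\;e,
$$
where we integrate along the segment from $0$ to $z$. The coefficient of
$\lambda^{-2l-1}$ has one more integration and a factor $\nu$ in place of $e$.
Since $\nu$ is null, $\<\nu(s),\nu(t)\>=O(|s-t|^2)$. By Dirichlet's integral, both
coefficients are bounded by $C^{l+1}/(4l)!$. Together they have $n$ scalar
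components. Thus $F$ has orthonormal coordinates $g_1,g_2,\dots$, holomorphic on
$|z|\leq\epsilon$, with
$$
\gamma_i:=\sup|g_i|^2\leq\exp\big(-\tfrac8n\,i\log i+Ci\big).
$$
The tails $\sum_{i\geq j}\gamma_i$ obey the same bound in $j$, with another $C$.

Let $G_k$ be the Gram determinant of $F,\p F,\dots,\p^kF$ at $x_0$. The
Cauchy--Binet formula and Cauchy's estimates give
$$
G_k\leq\Big((k+1)!\prod_{a=0}^k a!\,\epsilon^{-a}\Big)^2\;
\prod_{j=1}^{k+1}\sum_{i\geq j}\gamma_i .
$$
Hence $\log G_k\leq(1-4/n)k^2\log k+O(k^2)$. On the other hand,
$G_k=\prod_{a\leq k}|F_a|^2=\prod_{j\leq k}(uc_j)^{k-j}$.\qed

\pf{ of Theorem \ref{curve}} Let $f=f^B$ be the superconformal realization. Since
$f$ is not isotropic, $B\neq0$ and $\dim\cH=\infty$. Let $m$ be the largest
integer with $B\in\cA_m$. By (\ref{ker}), $\<\p^mf,f\>$ is the symbol of $B$, so
$m\geq n$.

For long $I$, the operator $B_I$ annihilates the $m$ lowest lines of $\cH_I$, so
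$1-B_I^*B_I$ is the identity on them. It has rank at most $n$. Hence $m=n$, and
$B_I$ is isometric on the remaining lines. The lowest of these is mapped by $B_I$
into the lowest line of $\cH_I$. As $I$ is arbitrary and $\|B\|\leq1$, we conclude
that $B$ maps each $L_k$ isometrically onto $L_{k-n}$, at every regular point.

We claim that every $C\in\cA_0$ commutes with $B$. By Lemma \ref{symb}(c), the map
$\delta C=B^{-1}CB-C$ sends $\cA_i$ into $\cA_{i+1}$. Hence each matrix entry of
$$
B^{-j}CB^j=\sum_i\binom ji\,\delta^iC
$$
at a regular point is a polynomial in $j$. It is bounded because $B$ is unitary,
so it is constant. This proves the claim.

At the fixed regular point, identify $\cH$ with $L^2(\Sf^1,\C^n)$ so that $W_0$ is
the Hardy space $H^2$ and $B$ is multiplication by the variable $\zeta$. Then each
$C\in\cA_0$ is multiplication by a bounded holomorphic matrix function $c(\zeta)$
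on the disc. Let $C\in\cQ$ be a contraction and let $C_0$ be its restriction to
$W_0$. In (\ref{dim}) it suffices to take intervals with upper end $0$, because
conjugation by $B$ translates $I$ by $n$. For these, $1-C_IC_I^*$ is the
compression of $1-C_0C_0^*$ and has the same rank as $1-C_I^*C_I$. Thus
$\dim f^C=\rank(1-C_0C_0^*)$.

Suppose that this rank is finite. The Toeplitz operator $1-C_0^*C_0$ is the weak
limit of the $1-C_I^*C_I$, so it has finite rank and therefore vanishes. Then $c$
is unitary on the circle and $cH^2$ has finite codimension, that is, $c$ is a
rational inner function. Conversely, if $c$ is rational inner, then $\dim f^C$ is
the number of zeros of $\det c$ in the disc.

Let $\cF\subset M_n(\C(\zeta))$ be the $\C(\zeta)$-algebra generated by these
rational inner functions $c$. Every element of $\cF$ has a nonzero polynomial
multiple in $\cA_0$. So $\cF$ has no zero divisors, and it is a division algebra
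of finite dimension over $\C(\zeta)$. By Tsen's theorem it is commutative. Hence
it is the function field of a compact Riemann surface $Y$. Let $r$ be the
dimension of $\C(\zeta)^n$ over $\cF$. The eigenvalues of $b(\zeta)$, $b\in\cF$,
are the values of $b$ at the points of $Y$ over $\zeta$, each counted $r$ times.

The operation $b\mapsto b(1/\bar\zeta)^*$ inverts the generators, so it preserves
$\cF$. Therefore the matrices $b(\zeta)$ are normal for $|\zeta|=1$, and the
induced antiholomorphic involution of $Y$ has fixed set $\{|\zeta|=1\}$. Thus $Y$
is the double of $\bar\Sigma=\{|\zeta|\leq1\}$.

Let $\mathcal O$ be the ring of rational functions of $\zeta$ without poles in the
closed disc. The ring $\mathcal R$ of functions in $\cF$ without poles in
$\bar\Sigma$ is its integral closure, hence a finite $\mathcal O$-module. So
$q(\zeta)\mathcal R\subset\cF\cap\cA_0\subset\mathcal R$ for some nonzero
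polynomial $q$. The elements of $\cF\cap\cA_0$ are symmetric operators, since
$\cF$ is generated by commuting symmetric ones. Therefore $\mathcal I=\cF\cap\cQ$
is a subalgebra of $\mathcal R$. It contains $\zeta q(\zeta)\mathcal R$, so it has
finite codimension. By normality, $b\in\mathcal I$ is inner as a matrix function
if and only if $|b|=1$ on $\p\Sigma$. In that case its determinant has $rd$ zeros
in the disc. The result follows from Theorem \ref{main}.\qed

\pf{ of Proposition \ref{ex}} Choose a complex polynomial $p$ of degree $n-4$
without integer zeros such that $p(n-k)=(-1)^np(k)$. Define positive numbers
$r_j$, $j\in\mathbb Z$, by
$$
r_{k-n}\cdots r_{k-1}=|p(k)|^2\quad\text{for all}\ k,
$$
with the $r_j$ all equal for $|j+\frac12|\leq\frac n2$. Then $r_{-1-j}=r_j$. Since
$r_k/r_{k-n}=1+2(n-4)/k+O(k^{-2})$, the number $r_k$ is comparable to $(1+|k|)^a$
with $a=2-8/n$. Set
$$
\tau_k=\sum_\pi\frac{|z|^{2|\pi|}}{H_\pi^2}\prod_{(i,j)\in\pi}r_{k+j-i},
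$$
where $\pi$ runs over all Young diagrams and $H_\pi$ is the product of the hook
lengths. Comparing with arm lengths for $j\geq i$ and with leg lengths for $j<i$
gives $\prod(1+|j-i|)\leq2^{|\pi|}H_\pi$. Also $H_\pi^2\geq|\pi|!$. As $a<2$, the
series converges on $\C$. These are hypergeometric tau functions, and by \cite{OS}
they satisfy
$$
u_k:=\p\pb\log\tau_k=r_k\,\tau_{k-1}\tau_{k+1}/\tau_k^2>0 .
$$
Transposing the diagrams gives $\tau_{-1}=\tau_0$. So the $u_k$ solve
(\ref{toda}), and Theorem \ref{exist} applies to the metric $2u_0|dz|^2$. Since
$u_k(0)=r_k$, the left side of (\ref{gr}) at the origin is $a/2=1-4/n$.

Define $B$ by $BF_k(0)=p(k)F_{k-n}(0)$. It is unitary by the choice of the $r_j$
and symmetric by the parity of $p$. The functions $|F_k|^2$ depend only on
$z\bar z$, so (\ref{seq}) gives $\p^sF_k(0)=F_{k+s}(0)$. Hence
$\p^s\beta_{k,l}(0)$ vanishes unless $k+l+s=n$, and then it equals
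$$
\pm\sum_{i=0}^s(-1)^i\binom si\,p(k+i).
$$
If $k+l<4$, then $s>\deg p$ and this difference is zero. By (\ref{b2}), all Taylor
coefficients of the $\beta_{k,l}$ with $k+l<4$ vanish. Thus $B\in\cQ$, and
$\dim f^B=n$ by (\ref{dim}).

For $n=6$, the polynomials $p_\pm(k)=(k-3)^2\pm i$ give the same metric and two
operators $B_\pm$. The word $B_{\varepsilon_l}\cdots B_{\varepsilon_1}$ maps
$F_k(0)$ to
$$
\prod_{j=1}^lp_{\varepsilon_j}(k-6j+6)\;F_{k-6l}(0).
$$
The roots of this polynomial determine the signs $\varepsilon_j$. So distinct
words are not proportional. Each of the $2^{\lceil l/2\rceil}$ palindromes of
length $l$ lies in $\cQ$ and gives a realization of dimension $6l$.\qed

\section{Minimal submanifolds of rank two}

Let $M^m$ be simply connected, and suppose that it has a minimal isometric
immersion into Euclidean space whose relative nullity $\Delta$ has codimension two
everywhere. By the Gauss equation, $\Delta$ is the kernel of the Ricci tensor.
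Hence every minimal isometric immersion $f$ of $M$ into a real Hilbert space has
the same relative nullity. We fix a point $x_0$, normalize by $f(x_0)=0$, and use
the analytic structure given by harmonic coordinates.

Let $Z$ be a local nonzero field of type $(1,0)$ in the oriented plane bundle
$\Delta^\perp$. The second fundamental form satisfies $\alpha(Z,\bar Z)=0$. Using
ordinary derivatives in the ambient space, define
$$
a_1=\alpha(Z,Z),\qquad a_{k+1}=Z(a_k).
$$
We call $f$ \emph{isotropic} if all the $a_k$ are normal to $M$ and
$\<a_j,a_k\>=0$ for all $j,k$. For an isotropic $F$, let $\cH$ be the complexified
span of its image. Let $W_0(x)$ be the closed span of $F_*T_xM$ and the
$\bar a_k(x)$, and let $\cQ$ be the space of bounded symmetric operators with
$\<BW_0(x),W_0(x)\>=0$ for all $x$. Put $L_0=F_*TM\otimes\C$. For $k\geq1$, let
$L_k$ be spanned by the component of $a_k$ orthogonal to $a_1,\dots,a_{k-1}$, and
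put $L_{-k}=\bar L_k$. A point is now called \emph{regular} if every $\dim L_k$ is
constant near it.

\begin{theorem}\label{rank2}
The manifold $M$ has a unique isotropic minimal isometric immersion $F$, up to
congruence. Formula {\rm(\ref{ker})} defines a bijection from the closed unit ball
of $\cQ$ onto the congruence classes of minimal isometric immersions of $M$ into
real Hilbert spaces. The associated family of $f^B$ is given by the operators
$\lambda^{-2}B$, and the dimension of the span of $f^B(M)$ is given by
{\rm(\ref{dim})}.
\end{theorem}

\pf{} We first show that every minimal isometric immersion $f$ has the following
property.
\begin{itemize}
\item[$(*)$] If $X$ is a section of $\Delta_\C\oplus\C\bar Z$, then $X(a_k)$ is a
combination of tangent vectors and $a_1,\dots,a_k$ whose coefficients depend only
on the metric.
\end{itemize}
For $k=1$, the tangent part is intrinsic because $|a_1|^2$ is, by the Gauss
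equation. Since $\alpha(X,Z)=0$ and $\<\nabla_ZZ,Z\>=0$, the Codazzi equation gives
$$
\nabla^\perp_Xa_1=2\alpha(\nabla_XZ,Z)-\alpha(\nabla_ZX,Z),
$$
which is an intrinsic multiple of $a_1$. The induction step follows from
$X(a_{k+1})=Z(X(a_k))+[X,Z](a_k)$ and $\alpha(Z,TM)\subset\C a_1$.

By $(*)$ and the Gauss formula, all derivatives of $f$ are intrinsic combinations
of tangent vectors, the $a_k$ and the $\bar a_k$. If $f$ is isotropic, then
$$
\<a_1,\bar a_l\>=-\<f_*Z,Z(\bar a_l)\>,\qquad
\<a_{k+1},\bar a_l\>=Z\<a_k,\bar a_l\>-\<a_k,Z(\bar a_l)\>.
$$
By the conjugate of $(*)$ and induction on $k$, these products are intrinsic. So
is the Taylor series of the kernel at $(x_0,x_0)$. This proves uniqueness, and it
shows that $\cH=\bigoplus L_k$.

Now take $T=f_*TM$ and write $d=D+\omega$ as in Section 2. The form $\omega$
vanishes on $\Delta$ and splits into types on $\Delta^\perp$. The connection
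$D+\lambda^{-1}\omega'+\lambda\omega''$ is flat. This is the statement that the
rotated second fundamental form satisfies the Gauss, Codazzi and Ricci equations
(see \cite{DG} and \cite[Section 4]{DV}), whose proof does not involve the
codimension. The associated family is given by $df_\lambda=\Phi_\lambda df$ and
$f_\lambda(x_0)=0$.

Define $\hat\cH$, $\hat L_j$, $U$ and $F$ as in Section 3.1. Then (\ref{tri}) holds
with $Z$ and $\bar Z$ in place of $\p$ and $\pb$, and derivatives along $\Delta$
preserve each $\hat L_j$. The map $F$ is isometric and harmonic, with
$L_0=\hat L_0$. Its vector $a_1$ equals $\lambda^{-1}\Phi_\lambda\alpha_f(Z,Z)$ and
lies in $\hat L_1$. So all its $a_k$ lie in $\bigoplus_{j>0}\hat L_j$. Thus $F$ is
isotropic, (\ref{split}) holds, and $\<UW_0,W_0\>=0$. The rest of the proof of
Lemma \ref{dil} used only (\ref{tri}), (\ref{split}) and the fact that the spaces
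$\hat L_0(x)$ span $\cH$. Hence the compression of $U$ lies in $\cQ$ and satisfies
(\ref{mom}).

Next we show that any $B\in\cQ$ satisfies $BW_k\subset W_{k-1}$ at regular points.
The annihilator of $W_k$ for $\<\,,\>$ is $W_{-k-1}$, so $BW_0\subset W_{-1}$. If
$s$ is a section of $W_{-1}$, then $\<Z(s),\bar a_l\>=-\<s,Z(\bar a_l)\>=0$ by
$(*)$, and so $Z(s)\in W_0$. It follows that $Z$ maps sections of $W_k$ to
sections of $W_{k+1}$ for $k\geq-1$. Differentiating $BF_*Z\in W_{-1}$ repeatedly
gives $Ba_k\in W_{k-1}$. This proves the claim for $k\geq0$. The case $k<0$
follows by taking annihilators, since $B$ is symmetric.

Hence Lemma \ref{cay} applies to every contraction $B\in\cQ$. Since
$\<B^kL_0,L_0\>=0$ for $k\geq1$, the map $S_t^{1/2}F$ is isometric. It is also
harmonic, and therefore minimal. Its kernel is harmonic in each variable and
bounded by $d(x,x_0)\,d(y,x_0)$. Choosing $x_0$ regular, we conclude exactly as in
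the proof of Theorem \ref{main}.\qed

For $m=2$ the immersion $F$ is a holomorphic curve, the elements of $\cQ$ are the
quadrics containing its Gauss image, and we recover Calabi's classification. For
cones over minimal surfaces in spheres we recover Theorem \ref{main}. In every
dimension, the associated family is trivial exactly when $B=0$, that is, when the
submanifold is isotropic. This agrees with the triviality criterion of \cite{DV}.

\end{document}
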